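# The exact minimax risk for integrated volatility in the presence of jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk, including the constant, for estimating integrated volatility from $n$ observations over the Jacod–Reiß class $\mathcal S^r_A$ of Itô semimartingales. For every $r\in[1,2)$ it is asymptotic to $\frac A2\big((2-r)A\log n/n\big)^{1-r/2}$. In particular, truncated realized variance is rate-optimal, and the root-$n$ rate is impossible already at $r=1$. For $H$-Hölder volatility we find a phase transition at $H=1-r/2$, and for $r>1$ we determine the sharp constants on both sides. The same line decides whether the faster rate known for Lévy processes extends to stochastic volatility when the jump characteristics vary regularly in time.

## 1. The problem and the results

Let $X$ be a real Itô semimartingale on $[0,1]$ with drift $b_t$, spot variance $c_t$ and Lévy kernel $F_t$, relative to the truncation $x1_{|x|\le1}$. We observe $X_{i/n}$, $0\le i\le n$, and estimate $C=\int_0^1c_t\,dt$. For a class $\mathcal S$ of such processes, each on its own filtered space, put
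$$\mathcal R_n(\mathcal S)=\inf_{\widehat C}\sup_{X\in\mathcal S}\mathbb E|\widehat C-C|.$$
Jacod and Reiß [JR] introduced the class
$$\mathcal S^r_A=\Big\{X:\ |b_t|+c_t+\int(|x|^r\wedge1)F_t(dx)\le A\ \text{ for all }t\Big\}.$$
They showed that the minimax rate is $n^{-1/2}$ when $r<1$. Throughout this paper,
$$1\le r<2,\qquad a=1-r/2\in(0,1/2].$$

### Previous results

- Jacod and Reiß [JR, Theorems 3.1–3.3] proved the lower bound $(n\log n)^{-a}$ for $r>1$, and $n^{-1/2}$ for $r=1$. These are the minimax rates over the Lévy processes in $\mathcal S^r_A$. Over the whole class, they showed that Mancini's truncated realized variance [M] attains $n^{-a+\delta}$ for every $\delta>0$. They asked whether the Lévy rate persists.
- Liu [L, Corollary 3.9] showed that it does not. Using jumps whose intensity reacts to the price, Liu raised the lower bound to $n^{-a}$ for $1<r<2$. This leaves the rate between $n^{-a}$ and $n^{-a+\delta}$. Liu also attained the Lévy rate when $c$ is a continuous Itô process bounded away from zero and $F_t$ varies regularly [L, Proposition S3.11].
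- More is known under structural assumptions. Jacod and Todorov [JT] attain $n^{-1/2}$ for locally stable jumps. For Brownian motion plus a symmetric $\alpha$-stable process, Figueroa-López and Mancini [FM] show that the mean-square optimal truncation level is asymptotic to $\sqrt{(2-\alpha)\sigma^2\log n/n}$.

To my knowledge, neither the exact rate over $\mathcal S^r_A$ nor a sharp minimax constant was known for any $r\ge1$.

### New results

**Theorem 1.** For every $r\in[1,2)$ and $A>0$,
$$\mathcal R_n(\mathcal S^r_A)\sim\frac A2\Big(\frac{(2-r)A\log n}{n}\Big)^{a}.$$
Moreover, let $\ell>2-r$ and $t_n=\sqrt{\ell A\log n/n}$. With $\Delta_iX=X_{i/n}-X_{(i-1)/n}$, the estimator
$$\sum_{i=1}^n(\Delta_iX)^21_{\{|\Delta_iX|\le t_n\}}-\frac A2t_n^{2-r}$$
has maximal risk at most $(1+o(1))\frac A2t_n^{2-r}$.

Thus recentred truncation approaches the optimal constant among all estimators as $\ell\downarrow2-r$. Without recentring, any fixed $\ell>1$ is rate-optimal for all $r\in[1,2)$ simultaneously. At $r=1$ the jumps have finite variation, yet the risk has order $\sqrt{\log n/n}$.

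Next we determine the effect of volatility regularity. Fix $B,V,\Lambda,R>0$. Let $\mathcal M_0$ be the class defined by
$$|b_t|\le B,\qquad c_t\le V,\qquad\int(|x|^r\wedge1)F_t(dx)\le\Lambda .$$
For $0<H\le1$, let $\mathcal M_H$ be the subclass in which $|c_t-c_s|\le R|t-s|^H$ for all $s,t$.

Let $W$ be a Brownian motion and $P_tf(x)=\mathbb Ef(x+W_t)$. Write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. Define
$$D_yu(x)=u(x+y)-u(x)-yu'(x),\qquad\omega_\pm u(x)=\sup_{y\ne0}\frac{\pm D_yu(x)}{|y|^r},$$
$$J_\pm(f)=\int_0^1\mathbb E\big[\omega_\pm(P_{1-t}f)(W_t)\big]dt,\qquad J=J_++J_-,$$
$$\kappa_r=\inf\{J(f):f\in C_b^\infty,\ \mathbb Ef''(W_1)=2\}.$$

**Theorem 2.**

(i) If $0\le H<a$, then
$$\mathcal R_n(\mathcal M_H)\sim\frac\Lambda2\Big(\frac{(2-r-2H)V\log n}{n}\Big)^a.$$

(ii) If $r>1$ and $H>a$, then $0<\kappa_r<\infty$ and
$$\mathcal R_n(\mathcal M_H)\sim\frac{\kappa_r\Lambda}2\Big(\frac Vn\Big)^a.$$
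The same holds for the subclass in which $c$ is a deterministic constant. It also holds for the larger class in which the Hölder condition is replaced by
$$\mathbb E|c_t-c_s|^2\le R^2|t-s|^{2H}.\tag{1}$$

(iii) In the remaining cases ($H=a$, or $r=1$ and $H>1/2$), $\mathcal R_n(\mathcal M_H)\asymp n^{-a}$.

Condition (1) with $H=1/2$ covers the standard model in which $c$ is an Itô semimartingale with bounded characteristics.

Finally, put $\psi_t(u)=\int(e^{\mathrm iux}-1-\mathrm iux1_{|x|\le1})F_t(dx)$. For $\gamma>0$, let $\mathcal M_{H,\gamma}$ be the subclass of $\mathcal M_H$ in which
$$\mathbb E|\psi_t(u)-\psi_s(u)|\le R|t-s|^\gamma|u|^r\qquad(|u|\ge1).\tag{2}$$
This is a variant of Liu's regularity condition. It holds whenever the jump part is a Lévy process.

**Theorem 3.** If $0\le H<a$, then $\mathcal R_n(\mathcal M_{H,\gamma})\asymp(\log n/n)^a$. If $r>1$ and $H>a$, then $\mathcal R_n(\mathcal M_{H,\gamma})\asymp(n\log n)^{-a}$.

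The second assertion extends Liu's upper bound to all $H>a$. The first shows that this threshold cannot be lowered. For $r>1$ the rates are therefore:

| | regular $F_t$ | arbitrary $F_t$ |
|---|---|---|
| $H<1-r/2$ | $(\log n/n)^a$ | $(\log n/n)^a$ |
| $H>1-r/2$ | $(n\log n)^{-a}$ | $n^{-a}$ |

The proofs also give the sharp results in probability, which is the formulation used in [JR]. Let $\rho_n$ be the right-hand side in Theorem 1, 2(i) or 2(ii), and let $\delta>0$. Some estimator has error at most $(1+\delta)\rho_n$ with probability tending to one, uniformly over the class. Every estimator has error above $(1-\delta)\rho_n$ with probability at least $1/2-o(1)$ under some member of the class.

**The mechanism.** Jumps of size $\mu/\sqrt n$ can occur in a fraction $n^{-a}\mu^{-r}$ of the sampling intervals. Up to powers of $\mu$, they change the density of a normalized increment near $\mu$ by the relative amount $n^{-a}e^{\mu^2/(2V)}$. We show that a continuous martingale can reproduce this change if it is smaller than $n^{-H}$, the amount by which volatility may move within one interval. This hides jumps up to $\mu^2=2V(a-H)\log n$.

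## 2. Preliminaries

Constants $K$, and all $O$ and $o$ terms, are uniform over the class and the sampling intervals. They may depend on parameters that are fixed before $n\to\infty$. We always take $n$ large. Write $\phi_t$ for the $N(0,t)$ density, and put
$$L=\log n,\qquad w(x)=1+|x|^r,\qquad N=\sqrt{n/V},\qquad\varepsilon=\Lambda N^r/n.$$
Then
$$V\varepsilon=\Lambda(V/n)^a,\qquad n^{-1/2}\le K\varepsilon.\tag{3}$$

### 2.1 Rescaling

Let $X\in\mathcal M_0$. On the $i$th interval, set
$$Y_t=N(X_{(i-1+t)/n}-X_{(i-1)/n})\quad(0\le t\le1),\qquad\xi_i=Y_1.$$
Let $\mathbb E_i$ denote expectation given $\mathcal F_{(i-1)/n}$. Relative to the truncation $y1_{|y|\le N}$, the process $Y$ has drift $\beta_t$, variance $v_t=c_{(i-1+t)/n}/V$ and Lévy kernel $G_t$, with
$$|\beta_t|\le Kn^{-1/2},\qquad0\le v_t\le1,\qquad\int(|y|\wedge N)^rG_t(dy)\le\varepsilon.\tag{4}$$
In particular, $G_t(|y|>N)\le\Lambda/n$. We write $v_t^i$ when the index matters.

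On an extension of the space, $Y=M+Z$ with $M_t=\int_0^t\sqrt{v_s}\,dW_s$, and
$$\mathbb E_i(|Z_t|\wedge1)^r\le K\varepsilon.\tag{5}$$
Indeed, the drift is $O(n^{-1/2})$, and a jump larger than $N$ has probability at most $\Lambda/n$. For the compensated small jumps, use the Burkholder–Davis–Gundy inequality and $(\sum y_j^2)^{r/2}\le\sum|y_j|^r$.

### 2.2 The functional $J$

The operators $\omega_\pm$ are sublinear and commute with translations. They are nonnegative on $C^2$ functions, as one sees by letting $y\to0$. Splitting into $|y|\le1$ and $|y|>1$ gives
$$\omega_\pm u\le2\|u'\|_\infty+\|u''\|_\infty,\qquad\omega_\pm u\le Kw\max_{0\le j\le2}\|u^{(j)}/w\|_\infty.\tag{6}$$

**Lemma 1.**

(a) For $f\in C_b^\infty$, the map $(t,x)\mapsto\omega_\pm(P_tf)(x)$ is bounded and Lipschitz. The function $j_\pm(t)=\mathbb E\,\omega_\pm(P_{1-t}f)(W_t)$ is nondecreasing.

(b) Let $r>1$. Then $0<\kappa_r<\infty$. If $f$ is smooth and $f$ and each of its derivatives are $O(w)$, then $J(f)\ge\frac12\kappa_r|\mathbb Ef''(W_1)|$.

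*Proof.* (a) The first claim follows by applying (6) to differences. For each $y$, the process $D_y(P_{1-t}f)(W_t)$ is a martingale. A bounded supremum of martingales is a submartingale, which gives the second claim.

(b) Finiteness follows from (6). Let $f\in C_b^\infty$ satisfy $\mathbb Ef''(W_1)=2$. For $t\in[1/2,1]$, $u=P_{1-t}f$ and every $x$,
$$2=\int u\phi_t''=\int D_{z-x}u(x)\,\phi_t''(z)\,dz\le Kw(x)(\omega_+u+\omega_-u)(x).$$
Hence $\kappa_r>0$.

The last inequality in (b) holds on $C_b^\infty$ by homogeneity. For general $f$, take $\chi\in C_c^\infty$ with $1_{[-1,1]}\le\chi\le1$. Put $\chi_l=\chi(\cdot/l)$ and $u=P_{1-t}f$. The difference
$$P_{1-t}(\chi_lf)(x)-\chi_l(x)u(x)=\mathbb E\big[f(x+W_{1-t})\big(\chi_l(x+W_{1-t})-\chi_l(x)\big)\big]$$
and its first two derivatives are $O(w/l)$. For $|x|<l$,
$$D_y(\chi_lu)(x)=\chi_l(x+y)D_yu(x)-(1-\chi_l(x+y))(u(x)+yu'(x)).$$
The last term vanishes unless $|y|\ge l-|x|$. Since $r>1$, its ratio to $|y|^r$ tends to zero uniformly in $y$ as $l\to\infty$. Therefore
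$$\limsup_l\omega_\pm\big(P_{1-t}(\chi_lf)\big)(x)\le\omega_\pm u(x).$$
By (6), the functions on the left are dominated by $Kw$. Fatou's lemma gives $\limsup_lJ(\chi_lf)\le J(f)$. Since $\mathbb E(\chi_lf)''(W_1)\to\mathbb Ef''(W_1)$, the claim follows. ∎

## 3. Upper bounds

### 3.1 One estimator for all regimes

Let $f\in C_b^\infty$, possibly depending on $n$, satisfy $\mathbb Ef''(W_1)=2$. Put $m(t)=P_tf(0)$, so that $m'(1)=1$ and $m''(t)=\frac14P_tf^{(4)}(0)$. We estimate $C/V$ by
$$T_n=\frac1n\sum_{i=k+1}^n\big\{s_i+P_{1-s_i}f(\xi_i)-m(1)\big\}.$$
If $H=0$, take $k=0$ and $s_i=1$. If $H>0$, take $k=\lceil\sqrt n\rceil$, and define $s_i\in[0,1]$ by letting $e^{-s_i/2}$ be the point of $[e^{-1/2},1]$ nearest to $k^{-1}\sum_{j=i-k}^{i-1}\cos\xi_j$.

The pilot $s_i$ is a local characteristic-function estimator as in [JT], and $T_n$ is a one-step correction of it. The smoothing $P_{1-s_i}$ raises the variance to approximately one, so a single $f$ serves all volatility levels, including zero.

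Write $s=s_i$ and $u_t=P_{1-s+v_0(1-t)}f$. Applying Itô's formula to $u_t(Y_t)$ gives
$$T_n-C/V=\frac1n\sum_{i>k}(\mathrm I_i+\mathrm{II}_i+\mathrm{III}_i+\mathrm{IV}_i)+\zeta_n,\tag{7}$$
where
$$\begin{aligned}
\mathrm I_i&=m(1+v_0-s)-m(1)-(v_0-s),\\
\mathrm{II}_i&=\mathbb E_i\int_0^1(v_t-v_0)\big(\tfrac12u_t''(Y_t)-1\big)dt,\\
\mathrm{III}_i&=\mathbb E_i\int_0^1\Big[\beta_tu_t'(Y_t)+\int_{|y|>N}\big(u_t(Y_t+y)-u_t(Y_t)\big)G_t(dy)\Big]dt,\\
\mathrm{IV}_i&=\mathbb E_i\int_0^1\int_{|y|\le N}D_yu_t(Y_t)\,G_t(dy)\,dt.
\end{aligned}$$
The remainder $\zeta_n$ is an average of martingale differences plus an $O(k/n)$ term from the omitted intervals. Hence
$$\mathbb E|\zeta_n|\le Kn^{-1/2}\big(1+\max_i\|P_{1-s_i}f(\xi_i)\|_2\big).$$
By (4),
$$-\varepsilon\,\mathbb E_i\int_0^1\omega_-u_t(Y_t)\,dt\le\mathrm{IV}_i\le\varepsilon\,\mathbb E_i\int_0^1\omega_+u_t(Y_t)\,dt.\tag{8}$$

To control the pilot, apply the same Itô formula with $f=\cos$ and $s=1$:
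$$|\mathbb E_j\cos\xi_j-e^{-v_0^j/2}|\le K\varepsilon+K\,\mathbb E_j\int_0^1|v_t^j-v_0^j|\,dt.$$
Thus $|s_i-v_0^i|$ is at most $K$ times
$$\Big|\frac1k\sum_j(\cos\xi_j-\mathbb E_j\cos\xi_j)\Big|+\varepsilon+\frac1k\sum_j\Big(|v_0^j-v_0^i|+\mathbb E_j\int_0^1|v_t^j-v_0^j|\,dt\Big),$$
with sums over $i-k\le j<i$. Under (1), this yields
$$\mathbb E(s_i-v_0^i)^2\le Ke_n,\qquad e_n:=n^{-1/2}+\varepsilon^2+n^{-H}.\tag{9}$$
On $\mathcal M_H$, the last two terms of the preceding bound are uniformly $o(1)$. Azuma's inequality then gives, for fixed $\delta>0$,
$$\mathbb P(v_0^i-s_i>\delta)\le Kn^{-2}.\tag{10}$$
Both (9) and (10) are trivial when $H=0$.

### 3.2 Rough volatility: $0\le H<a$

Fix $\ell>2(a-H)$, and then $\delta>0$ with $\ell>2(1+2\delta)(a-H)$. Put $\mu=\sqrt{\ell L}$, so that
$$q_n:=\exp\Big(-\frac{(\mu-1)^2}{2(1+2\delta)}\Big)=o(n^{H-a}).$$
Take a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-1-\delta,1+\delta]}$. Define
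$$g_\mu(x)=x^2\chi(x/\mu),\qquad\theta=\tfrac12\mathbb Eg_\mu''(W_1)=1+O(e^{-\mu^2/2}),\qquad f=g_\mu/\theta.$$
Then $|f^{(4)}|\le K1_{|x|>\mu}$ and $|\frac12f''-1|\le K(q_n+1_{|x|>\mu})$.

*Terms I and II.* Both are bounded, so by (10) we may work on $\{v_0-s\le\delta\}$. We have $|m''|\le Kq_n$ on $[0,1+\delta]$, and $e_n\le Kn^{-H}$. Hence $\mathbb E|\mathrm I_i|\le K\varepsilon$.

Let $U$ be an auxiliary centred Gaussian variable with variance $1-s+v_0(1-t)$, independent of $Y$ given $\mathcal F_{(i-1)/n}$. Its variance plus $\langle M\rangle_t$ is at most $1$ if $H=0$. If $H>0$, this sum is at most $1+v_0-s+Kn^{-H}\le1+2\delta$. The exponential martingale inequality and (5) give
$$\mathbb E_i\big|\tfrac12u_t''(Y_t)-1\big|\le Kq_n+K\,\mathbb P_i(|M_t+U+Z_t|>\mu)\le K(q_n+\varepsilon).$$
Since $|v_t-v_0|\le Kn^{-H}$, we obtain $\mathbb E|\mathrm{II}_i|\le K\varepsilon$.

*Term III and the remainder.* We have $|u_t'(x)|\le K(1+|x|\wedge\mu)$ and $|u_t(x)|\le K(1+x^2\wedge\mu^2)$. By (5),
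$$\mathbb E(|Y_t|\wedge\mu)^4\le K(1+\mu^4\varepsilon)\le K.$$
Therefore $\mathbb E|\mathrm{III}_i|+\mathbb E|\zeta_n|\le Kn^{-1/2}\le K\varepsilon$.

*Term IV.* By scaling and Lemma 1(a), for $0\le\tau\le2$,
$$\omega_\pm(P_\tau g_\mu)(x)=\mu^{2-r}\omega_\pm(P_{\tau/\mu^2}g_1)(x/\mu)\le\mu^{2-r}\Big[\omega_\pm g_1(0)+K\Big(\mu^{-2}+\frac{|x|\wedge\mu}{\mu}\Big)\Big].$$
Here $\omega_-g_1(0)=0$ and $\omega_+g_1(0)\le(1+\delta)^{2-r}$. Combining these estimates with (7) and (8),
$$\mathbb E\,\mathrm{dist}\Big(T_n-C/V,\ \big[0,\ \varepsilon((1+\delta)\mu)^{2-r}\big]\Big)=o(\varepsilon\mu^{2-r}).\tag{11}$$

Subtract the midpoint of this interval from $T_n$ and multiply by $V$. By (3), the risk is at most
$$(1+o(1))\,\frac\Lambda2\big((1+\delta)^2\ell VL/n\big)^a.$$
Letting $\delta\downarrow0$ and $\ell\downarrow2-r-2H$ proves the upper bound in Theorem 2(i), and hence in the first part of Theorem 3.

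The upper bound in Theorem 1 follows because $\mathcal S_A^r\subset\mathcal M_0$ when $B=V=\Lambda=A$. For the explicit estimator, note that when $H=0$,
$$T_n=\frac1n\sum_ig_\mu(\xi_i)+O(\mu^2e^{-\mu^2/2}),$$
and the last term is $o(\varepsilon)$. Also,
$$g_{\mu/(1+\delta)}(x)\le x^21_{|x|\le\mu}\le g_\mu(x).$$
For small $\delta$, (11) applies to both outer functions. Letting $\delta\downarrow0$ proves the second assertion of Theorem 1.

### 3.3 Smooth volatility: $H\ge a$

Assume only (1), and fix $f$ independently of $n$. By (9), the terms I, II, III and $\zeta_n$ are $O(e_n)$ in $L^1$. Using (5), (9) and $(\sqrt{v_t}-\sqrt{v_0})^2\le|v_t-v_0|$, we get
$$\mathbb E|s-v_0|+\mathbb E\big(|Y_t-\sqrt{v_0}W_t|\wedge1\big)\le Kd_n,\qquad d_n:=e_n^{1/2}+\varepsilon^{1/r}.\tag{12}$$
By Lemma 1(a), we may replace $\omega_\pm u_t(Y_t)$ in (8) by $\omega_\pm(P_{1-v_0t}f)(\sqrt{v_0}W_t)$, with an $L^1$ error of order $d_n$. The conditional expectation of the replacement is $j_\pm(v_0t)\le j_\pm(t)$. Therefore
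$$\mathbb E\,\mathrm{dist}\big(T_n-C/V,\ [-\varepsilon J_-(f),\ \varepsilon J_+(f)]\big)\le K(e_n+\varepsilon d_n).$$

For $H\ge a$ we have $e_n=O(\varepsilon)$, which proves the upper bound in Theorem 2(iii). If $r>1$ and $H>a$, then $e_n=o(\varepsilon)$. Subtracting the midpoint then gives risk at most $\frac12V\varepsilon(J(f)+o(1))$. Taking the infimum over $f$ proves the upper bound in Theorem 2(ii).

### 3.4 Smooth volatility and regular jumps

Let $r>1$ and $H>a$, and assume (2). Take
$$f(x)=-2z^{-2}e^{z^2/2}\cos(zx),\qquad z^2=\delta L.$$
This function and its first four derivatives are $O(n^\delta)$. So I, II, the drift part of III, and $\zeta_n$ are $O(n^\delta e_n)$ in $L^1$.

Put $\Psi_t=n^{-1}\psi_{(i-1+t)/n}(zN)$. By (4) and (2),
$$|\Psi_t|\le K\varepsilon z^r,\qquad\mathbb E|\Psi_t-\Psi_0|\le K\varepsilon z^rn^{-\gamma}.$$
The jump terms in III and IV add up to
$$-2z^{-2}\,\mathbb E_i\int_0^1e^{z^2(s-v_0+v_0t)/2}\,\mathrm{Re}\big(e^{\mathrm izY_t}\Psi_t\big)\,dt.$$
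Replace $\Psi_t$ by $\Psi_0$, $s$ by $v_0$, and $Y_t$ by $\sqrt{v_0}W_t$. By (12), this costs $O(\varepsilon n^\delta(n^{-\gamma}+d_n))$ in $L^1$. What remains is $-2z^{-2}\mathrm{Re}\,\Psi_0=O(\varepsilon z^{r-2})$.

The quantities $e_n/\varepsilon$ and $d_n$ decay as powers of $n$. For small fixed $\delta$, the risk is therefore $O(\varepsilon L^{-a})$. The matching lower bound is [JR, Theorem 3.1], because $\mathcal M_{H,\gamma}$ contains the Lévy processes of $\mathcal S^r_{\min(B,V,\Lambda)}$. This proves the second part of Theorem 3.

## 4. Tools for the lower bounds

A **cell** is an Itô martingale $Y$ on $[0,1]$ with $Y_0=0$, variance $v_t\le1$, and Lévy kernel satisfying $\int|y|^rG_t(dy)\le\varepsilon$.

Concatenate $n$ independent copies of a cell and undo the rescaling of Section 2.1. This gives a martingale $X$ with $c_t\le V$ and $\int|x|^rF_t(dx)\le\Lambda$. Its drift is $b_t=-\int_{|x|>1}xF_t(dx)$. The drift vanishes when $G_t$ is supported in $[-N,N]$, and it is at most $B$ in absolute value when $\int|y|^rG_t(dy)\le\varepsilon B/\Lambda$. By independence, $C$ differs from $V\,\mathbb E\int_0^1v_t\,dt$ by $O(n^{-1/2})$ in $L^1$.

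**Lemma 2 (two points).** Let $X^0,X^1\in\mathcal S$ depend on $n$, and suppose that the total variation distance between their observation laws tends to zero. Suppose that $\mathbb E|C(X^j)-m_j|=o(\Delta)$ for $j=0,1$, where $m_0,m_1$ are numbers and $\Delta=|m_0-m_1|$. Then $\mathcal R_n(\mathcal S)\ge(1-o(1))\Delta/2$.

Moreover, for each $\delta>0$, every estimator has error above $(1-\delta)\Delta/2$ with probability at least $1/2-o(1)$ under one of the two models.

*Proof.* Integrate $|\widehat C-m_0|+|\widehat C-m_1|\ge\Delta$ against the minimum of the two observation laws. For the second claim, the events $\{|\widehat C-m_j|<\Delta/2\}$ are disjoint. ∎

The next lemma is a quantitative form of Bass's martingale embedding [B].

**Lemma 3 (continuous imitation).** Fix $\sigma,S>0$. Let $p=\phi_{\sigma^2S}(1+h)$ be an even probability density, with $h\in C^1$ and $\eta=\|h\|_\infty+\|h'\|_\infty$ sufficiently small. There is a continuous martingale on $[0,S]$, starting at zero, with terminal density $p$. Its variance $v_t$ is continuous, $v_0$ is deterministic, and
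$$|v_t-\sigma^2|\le K\eta,\qquad\|v_t-v_s\|_q\le K_q\,\eta\,|t-s|^{1/2}\quad(2\le q<\infty).$$

*Proof.* By scaling, take $\sigma=S=1$. Let $\Gamma$ be the increasing map that transports $\phi_1$ to $p$. It is odd and $C^2$.

Let $\overline\Phi$ be the Gaussian tail function. For $x\ge0$, the ratio $\overline\Phi(x)/\overline\Phi(\Gamma(x))$ lies in $[1-\eta,1+\eta]$. Since $-(\log\overline\Phi)'(z)\ge(1+z)/K$ for $z\ge0$,
$$|\Gamma(x)-x|+|\Gamma(x)^2-x^2|\le K\eta.$$
Next,
$$\Gamma'=\frac{e^{(\Gamma^2-x^2)/2}}{1+h(\Gamma)},\qquad\frac{\Gamma''}{\Gamma'}=\Gamma\Gamma'-x-\frac{h'(\Gamma)\Gamma'}{1+h(\Gamma)}.$$
These identities give $|\Gamma'-1|\le K\eta$ and $|\Gamma''(x)|\le K\eta(1+|x|)$.

The martingale $P_{1-t}\Gamma(W_t)$ starts at zero and has terminal density $p$. Its volatility is $\sqrt{v_t}=P_{1-t}\Gamma'(W_t)$, whose differential is $P_{1-t}\Gamma''(W_t)\,dW_t$. The Burkholder–Davis–Gundy inequality finishes the proof. ∎

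An approximate match of one-step laws is not enough for Lemma 2, because there are $n$ steps. The following lemma turns a discrepancy that is small compared with $\varepsilon$ into exact equality.

**Lemma 4 (exact repair).** Let $U_0,U_1$ have densities $p_0,p_1$ with equal means, both at least $p_*>0$ on $[-1,1]$. Put $\eta=\int w|p_1-p_0|$, and suppose that $\eta/p_*$ is sufficiently small.

Given $\tau>0$, one can use independent randomness to construct pure-jump martingales on $[0,\tau]$, started at $U_0$ and $U_1$, that have the same terminal law. Their Lévy kernels satisfy
$$\int|y|^rG_t(dy)\le\frac{K\eta}{p_*\tau},$$
where $K$ is an absolute constant.

*Proof.* Put $d_0=(p_1-p_0)^+$ and $d_1=(p_0-p_1)^+$, so that $p_0+d_0=p_1+d_1$. The two functions $d_j$ have the same mass $\alpha$ and the same first moment. Hence $e(x)=\int(z-x)d_j(z)\,dz$ does not depend on $j$. Define
$$\pi_j(x,dy)=\frac{1_{|x|\le1}}{2p_j(x)}\Big[d_j(x+y)\,dy+|e(x)|\,\delta_{-\operatorname{sgn}e(x)}(dy)\Big].$$
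Then $\int y\,\pi_j(x,dy)=0$ and $\int w(y)\pi_j(x,dy)\le K\eta/p_*\le1/2$.

Given $U_j=x$, make at most one jump, with sub-probability law $\pi_j(x,\cdot)$, at a uniformly distributed time. Before the jump, the Lévy kernel is $\pi_j(x,dy)/(\tau-t\pi_j(x,\mathbb R))$. After it, the kernel is zero. The kernel has mean zero and satisfies the stated bound.

The expectation of a bounded function $g$ of the terminal value is
$$\int g\,(p_j+d_j)+\frac12\int_{-1}^1\Big[|e(x)|\big(g(x-\operatorname{sgn}e(x))-g(x)\big)-\alpha g(x)\Big]dx.$$
This does not depend on $j$. ∎

## 5. Lower bounds

### 5.1 Theorem 1

Take $V=\Lambda=A$ and fix $\delta\in(0,1)$. Put
$$\sigma^2=1-\delta,\qquad\mu^2=2a(1-\delta)^2L,\qquad\lambda=\varepsilon(\mu+1)^{-r}.$$
Let $\rho$ be an even $C^1$ probability density supported in $\{\mu\le|y|\le\mu+1\}$, with $\|\rho\|_\infty+\|\rho'\|_\infty\le K$.

*Cell 1.* Toss a coin at time zero. With probability $\delta$, run $\sigma W$. Otherwise set $v\equiv0$, use the Lévy kernel $\lambda\rho(y)\,dy$ until the first jump, and then stop. With $\alpha=(1-\delta)(1-e^{-\lambda})$, the terminal law has an absolutely continuous part $\delta\phi_{\sigma^2}+\alpha\rho$, and the remaining mass is at zero.

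*Cell 0.* With probability $\delta+\alpha$, run the martingale of Lemma 3 with $S=1$ and
$$p=\frac{\delta\phi_{\sigma^2}+\alpha\rho}{\delta+\alpha}.$$
Otherwise stay at zero. The lemma applies, and gives $v_t\le1$, because
$$\eta\le K\varepsilon\mu\,e^{(\mu+1)^2/(2\sigma^2)}=n^{-a\delta+o(1)}.$$

Both concatenated processes have zero drift, and neither has $c_t$ and $F_t$ nonzero at the same time. So both belong to $\mathcal S^r_A$. Their observation laws are identical.

The two cells are square-integrable martingales with the same terminal second moment. Hence their expected integrated variances differ by
$$\alpha\int y^2\rho(y)\,dy=(1-\delta+o(1))\,\varepsilon\mu^{2-r}.$$
This is of larger order than $n^{-1/2}$, even when $r=1$. Lemma 2 and (3) give
$$\mathcal R_n(\mathcal S^r_A)\ge(1-\delta-o(1))\,\frac A2\Big(\frac{(1-\delta)^2(2-r)AL}{n}\Big)^a.$$
Letting $\delta\downarrow0$ completes the proof of Theorem 1. ∎

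### 5.2 Theorem 2(i)

Fix $\delta\in(0,1/2)$ and put
$$\sigma^2=S=1-\delta,\qquad\bar\mu^2=2(1-\delta)^3(a-H)L,\qquad\mu=(1-\delta)\bar\mu,\qquad\lambda=\varepsilon\mu^{-r}.$$
Write $\phi=\phi_{\sigma^2S}$. Let $\Pi$ be a compound Poisson process, independent of $W$, with rate $\lambda$ and equiprobable jumps $\pm\mu$.

**Step 1: the interval $[0,S]$.** Cell 1 is $\sigma W+\Pi$. Its density at time $S$ is
$$p_1=e^{-\lambda S}\phi+\rho,$$
where $\rho$ is a mixture of translates of $\phi$ with total mass at most $\lambda$. In particular, $\|\rho\|_\infty+\|\rho'\|_\infty\le K\lambda$.

Choose a smooth even $\chi$ with $1_{|z|\le\bar\mu}\le\chi\le1_{|z|\le\bar\mu+1}$ and $|\chi'|\le2$. Set
$$\alpha=\int(1-\chi)\rho,\qquad p_0=\frac{e^{-\lambda S}\phi+\chi\rho}{1-\alpha}.\tag{13}$$
If there is exactly one jump, reaching $|z|>\bar\mu$ requires $|\sigma W_S|>\delta\bar\mu$. Treating the case of several jumps separately, we obtain
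$$\int(1+z^2)(1-\chi)\rho\le K\lambda\mu^2\big(e^{-\delta^2\bar\mu^2/4}+\lambda\big)=o(\varepsilon).$$
Consequently,
$$\int(1+z^2)|p_1-p_0|=o(\varepsilon).\tag{14}$$
Moreover, $p_0=\phi(1+h)$ with
$$\eta=\|h\|_\infty+\|h'\|_\infty\le K\lambda\bar\mu\,e^{(\bar\mu+1)^2/(2\sigma^2S)}=n^{-H-\delta(a-H)+o(1)}.\tag{15}$$
On $[0,S]$, cell 0 is the martingale of Lemma 3 for $p_0$.

**Step 2: the interval $[S,1]$.** In cell 1, switch off $\Pi$ and keep the variance $\sigma^2$. In cell 0, extend $v$ by the quadratic polynomial that equals $v_S$ at time $S$, equals $v_0$ at time $1$, and has integral $\sigma^2(1-S)$. On this interval, $v-\sigma^2$ and its derivative are $O(\eta)$.

In both cells, the continuous increment over $[S,1]$ is then $N(0,\sigma^2(1-S))$ and independent of the past. Add the jumps of Lemma 4 on $[S,1]$. By (14), their kernels satisfy $\int|y|^rG_t(dy)=o(\varepsilon)$.

The two cells now have exactly the same terminal law, and their concatenations belong to $\mathcal M_0$. By (14), their expected integrated variances differ by
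$$\int z^2p_0(z)\,dz-\sigma^2S=S\varepsilon\mu^{2-r}+o(\varepsilon).\tag{16}$$

**Step 3: the Hölder condition, when $H>0$.** Model 1 has constant variance. In model 0, $c$ is continuous across cells, because $v_1=v_0$ is deterministic. By (15), we can choose $H'\in(H,1/2)$ such that $\eta n^{H'}$ decays as a power of $n$. Lemma 3 and Step 2 give, for every $q\ge2$,
$$\|c_t-c_s\|_q\le K_q\eta\min\{1,(n|t-s|)^{1/2}\}\le K_q\eta n^{H'}|t-s|^{H'}.$$
By Kolmogorov's continuity theorem, the $H$-Hölder seminorm of $c$ has $L^q$ norm $O(\eta n^{H'})$ for every large $q$. It therefore exceeds $R$ with probability $O(n^{-2})$.

Let $\zeta$ be the first time at which the running $H$-Hölder seminorm exceeds $R$. Replace $c_t$ by $c_{t\wedge\zeta}$ in the Brownian integral, and leave the jump part unchanged. The resulting process belongs to $\mathcal M_H$. It agrees with model 0 outside an event of probability $O(n^{-2})$.

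Lemma 2, (16) and (3) now give
$$\mathcal R_n(\mathcal M_H)\ge(1-\delta-o(1))\,\frac\Lambda2\Big(\frac{2(1-\delta)^5(a-H)VL}{n}\Big)^a.$$
Letting $\delta\downarrow0$ proves Theorem 2(i). ∎

Both models have $c_t=(1-\delta+o(1))V$. Requiring the volatility to be bounded away from zero therefore does not change the result.

### 5.3 The first part of Theorem 3

We modify Section 5.2 so that no repair is needed. Fix $0<\delta<(a-H)/20$ and take
$$\sigma^2=S=1/2,\qquad\mu=\delta\sqrt L,\qquad\bar\mu=4\sqrt L,\qquad\lambda=\varepsilon\mu^{-r}.$$
Cell 1 is $\sigma W+\Pi$ on all of $[0,1]$, so model 1 is a Lévy process.

Let $p_1=e^{-\lambda}\phi+\rho$ be the density of $\sigma W_S+\Pi_1$, where now $\phi=\phi_{1/4}$. Define $\alpha$ and $p_0$ as in (13), with $e^{-\lambda}$ in place of $e^{-\lambda S}$. For $|z|\le\bar\mu+1$ and $|y|\le j\mu$,
$$\phi(z-y)/\phi(z)\le e^{4|yz|}\le n^{20j\delta}.$$
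The derivative of this ratio in $z$ has an extra factor $4y$. Summing over the number $j$ of jumps gives $\eta\le n^{-a+20\delta+o(1)}$. Also,
$$\alpha\le\mathbb P(|\sigma W_S|>2\sqrt L)+\mathbb P(\Pi\text{ has at least }2/\delta\text{ jumps})=O(n^{-2}).$$
By the Cauchy–Schwarz inequality, the second moments of $p_0$ and $p_1$ differ by $O(1/n)$.

Construct model 0 as in Steps 1–3, omitting the repair jumps. Step 3 applies because $a-20\delta>H$. Model 0 is a continuous martingale, so both models satisfy (2).

Before the stopping in Step 3, the terminal densities of the cells are $p_j*\phi_{1/4}$. The observation laws are thus at total variation distance $O(n\alpha+n^{-2})=o(1)$. The expected integrated volatilities differ by $(1+o(1))V\varepsilon\mu^{2-r}\asymp(L/n)^a$. Lemma 2 completes the proof of Theorem 3. ∎

### 5.4 Theorem 2(ii) and (iii)

Let $r>1$. We use price-reactive jumps, an idea due to Liu [L], and select them by convex duality. Duality between bias and two-point testing is a theme of Donoho and R. C. Liu [DL].

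Fix $\tau\in(0,1/4)$ and put
$$S=1-\tau,\qquad T=1-2\tau,\qquad\kappa'=\kappa_rT^{2-r/2}.$$
Call a kernel $Q(t,x,dy)$, $t\in[0,T]$, *admissible* if $\int|y|^rQ(t,x,dy)\le1$ and all these measures are supported in one compact subset of $\mathbb R\setminus\{0\}$. Define $\Theta_Q\in L^1(w\,dz)$ by
$$\Theta_Q(z)=\mathbb E\int_0^T\!\!\int\big[\phi_{S-t}(z-W_t-y)-\phi_{S-t}(z-W_t)+y\phi_{S-t}'(z-W_t)\big]Q(t,W_t,dy)\,dt.$$
For measurable $g=O(w)$,
$$\int g\,\Theta_Q=\mathbb E\int_0^T\!\!\int D_y(P_{S-t}g)(W_t)\,Q(t,W_t,dy)\,dt.$$

**Step 1: duality.** Let $\mathcal K$ be the convex set of differences $\Theta_{Q_1}-\Theta_{Q_0}$ with $Q_0,Q_1$ admissible. We claim that
$$\tfrac12\kappa'\phi_S''\ \text{ belongs to the closure of }\mathcal K\text{ in }L^1(w\,dz).\tag{17}$$
For $g=O(w)$,
$$\sup_{\Theta\in\mathcal K}\int g\,\Theta=\int_0^T\mathbb E\big[(\omega_++\omega_-)(P_{S-t}g)(W_t)\big]dt.$$
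To approach the right-hand side, take $Q(t,x,\cdot)=|y|^{-r}\delta_y$, where $y=y(t,x)$ is the first maximizer of $\pm D_y(P_{S-t}g)(x)/|y|^r$ in a finite list of nonzero rationals. Then enlarge the list and use dominated convergence, which (6) permits.

Put $f(x)=P_\tau g(\sqrt Tx)$. This function and each of its derivatives are $O(w)$. By Brownian scaling and Lemma 1(b), the supremum equals
$$T^{1-r/2}J(f)\ \ge\ \tfrac12T^{1-r/2}\kappa_r\,\mathbb Ef''(W_1)=\tfrac12\kappa'\int g\,\phi_S''.$$
The functions $g=O(w)$ represent the dual of $L^1(w\,dz)$. The Hahn–Banach separation theorem gives (17).

**Step 2: approximate matching.** Fix $\delta>0$. By (17), choose admissible $Q_0,Q_1$, independent of $n$, with
$$\int w\,\big|\Theta_{Q_1}-\Theta_{Q_0}-\tfrac12\kappa'\phi_S''\big|<\delta.$$
Put $\sigma_0^2=1$, $\sigma_1^2=1-\kappa'\varepsilon$ and $S_j=1-\tau/\sigma_j^2$. Let $Y^j=\sigma_jW+Z^j$, where $Z^j$ is a compensated jump process with kernel $\varepsilon Q_j(t,W_t,dy)1_{t\le T}$. Such a process is obtained from a Poisson random measure independent of $W$. Let $p_j$ be the density of $Y^j_{S_j}$.

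For $|g|\le w$, Itô's formula gives
$$\int g\,p_j=P_{\sigma_j^2-\tau}g(0)+\varepsilon\,\mathbb E\int_0^T\!\!\int D_y\big(P_{\sigma_j^2(1-t)-\tau}g\big)(Y_t^j)\,Q_j(t,W_t,dy)\,dt.$$
All heat-kernel times here lie in $[\tau/2,1]$. At those times, each space or time derivative of the smoothed function is $O(w)$, uniformly in $|g|\le w$. The kernels $Q_j$ have bounded mass and support, so $\sup_t\|Y_t^j-W_t\|_4\to0$. It follows that, uniformly in $|g|\le w$,
$$\int g\,p_j=\int g\,\Big(\phi_S+\tfrac12(\sigma_j^2-1)\phi_S''+\varepsilon\Theta_{Q_j}\Big)+o(\varepsilon).$$
Hence $\int w|p_1-p_0|\le2\delta\varepsilon$ for large $n$.

**Step 3: exact matching.** Both densities have mean zero. Each is the convolution of the law of $Y_T^j$ with a Gaussian density whose variance lies in $[\tau/2,\tau]$. Since $\mathbb P(|Y_T^j|\le2)\ge1/2$, both densities are bounded below on $[-1,1]$ by some $p_*>0$ depending only on $\tau$.

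Add the jumps of Lemma 4 on $[S_j,1]$. The terminal law in that lemma does not depend on the length of the interval, and both lengths are at least $\tau$. If $\delta$ is small enough, these jumps satisfy
$$\int|y|^rG_t(dy)\le\varepsilon\min(1,B/\Lambda).$$
In both cells, the remaining Brownian increment is independent of the past and of the repair, and has variance $\sigma_j^2(1-S_j)=\tau$. So the terminal laws are equal.

We have constructed two members of $\mathcal M_0$ with identical observation laws and constant variances $V$ and $V(1-\kappa'\varepsilon)$. By Lemma 2, the minimax risk over any class containing them is at least $(1-o(1))\frac12\kappa'V\varepsilon$. Letting $\tau\downarrow0$ and using Section 3.3 proves Theorem 2(ii) for all three classes in its statement.

The same pair gives the lower bound in (iii) when $r>1$ and $H=a$. When $r=1$, the lower bound is the parametric bound $n^{-1/2}$ of [JR, Theorem 3.1]. ∎

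## 6. What remains open

The constant $\kappa_r$ is the value of a convex minimization problem, and I do not have a closed form for it. Theorem 2(iii) gives the rate but not the constant, and Theorem 3 does not cover $H=a$. The estimators that approach the sharp constants use the parameters of the class.

## References

[B] R. F. Bass, Skorokhod imbedding via stochastic integrals. *Séminaire de Probabilités XVII*, Lecture Notes in Math. 986 (1983), 221–224.

[DL] D. L. Donoho and R. C. Liu, Geometrizing rates of convergence, II. *Ann. Statist.* 19 (1991), 633–667.

[FM] J. E. Figueroa-López and C. Mancini, Optimum thresholding using mean and conditional mean square error. arXiv:1708.04339.

[JR] J. Jacod and M. Reiß, A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. *Ann. Statist.* 42 (2014), 1131–1144.

[JT] J. Jacod and V. Todorov, Efficient estimation of integrated volatility in presence of infinite variation jumps. *Ann. Statist.* 42 (2014), 1029–1069.

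[L] Y. Liu, Volatility of volatility and leverage under infinite-variation jumps: a square-root law. arXiv:2612.00542 (2026).

[M] C. Mancini, Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. *Scand. J. Statist.* 36 (2009), 270–296.
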